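\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\hp}{\hat p}
\newcommand{\M}{\mathbf M}
\newcommand{\Mb}{\overline{\mathbf M}}
\newcommand{\FF}{\mathbf F}
\newcommand{\pk}{\mathbf P}
\newcommand{\pp}{\mathbf P^{\perp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
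\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\fe}{\mathsf e}
\newcommand{\fb}{\mathsf b}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof of the Hilbert Expansion]{A Short Proof of the Hilbert Expansion for Relativistic Landau-Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouyang, Wu and Xiao justified the Hilbert expansion for the relativistic Vlasov-Maxwell-Landau system up to time $\e^{-1/3}$, where $\e$ is the Knudsen number, and for the relativistic Landau equation locally in time. We derive both theorems from one linear energy estimate and the contraction principle. The estimate uses a weight that equals one at energies below $\e^{-1}$, and spatial derivatives that commute with the macroscopic projection. It loses no power of $\e$, so the fluid limit needs only one corrector and holds for unprepared data of size $\e$.
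\end{abstract}

\keywords{Hilbert expansion; relativistic Vlasov-Maxwell-Landau system; Euler-Maxwell limit}
\maketitle

\section{Introduction}

\subsection{Relativistic Vlasov-Maxwell-Landau System}

A hot electron gas on a fixed ion background can be described kinetically, by the relativistic Vlasov-Maxwell-Landau (r-VML) system, or as a fluid, by the relativistic Euler-Maxwell system. Ouyang-Wu-Xiao \cite{OWX} derived the second description from the first. The purpose of this paper is to give a short proof of their result.

With the physical constants set to one, the r-VML system for $\FF^\e=(F^\e,E^\e,B^\e)$ is
\begin{gather}
\partial_tF^\e+\hp\cdot\nabla_xF^\e-(E^\e+\hp\times B^\e)\cdot\nabla_pF^\e=\frac1\e\,\cC[F^\e,F^\e],\label{vml}\\
\begin{aligned}
&\partial_tE^\e-\nabla_x\times B^\e=4\pi\int_{\R^3}\hp F^\e\ud p,&&\partial_tB^\e+\nabla_x\times E^\e=0,\\
&\nabla_x\cdot E^\e=4\pi\Big(\bar n-\int_{\R^3}F^\e\ud p\Big),&&\nabla_x\cdot B^\e=0.
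\end{aligned}\label{max}
\end{gather}
Here $x,p\in\R^3$, $p^0=\sqrt{1+|p|^2}$, $\hp=p/p^0$, and $\bar n>0$ is the ion density. Writing $\rho=p^0q^0-p\cdot q$, the collision operator is
\begin{align}
\cC[g,h]&=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big\{\nabla g(p)h(q)-g(p)\nabla h(q)\big\}\ud q,\notag\\
\Phi(p,q)&=\frac{\rho^2}{p^0q^0(\rho^2-1)^{3/2}}\Big\{(\rho^2-1)I-p\otimes p-q\otimes q+\rho\,(p\otimes q+q\otimes p)\Big\}.\label{kernel}
\end{align}
To a density $n$, a velocity $u$ and a temperature $T$ we associate the local Maxwellian
\[
\M=\frac{n}{4\pi TK_2(1/T)}\exp\Big\{-\frac{u^0p^0-u\cdot p}{T}\Big\},\qquad u^0=\sqrt{1+|u|^2},
\]
where $K_2$ is the modified Bessel function. The relativistic Euler-Maxwell system consists of \eqref{max} for $\FF_0=(\M,E,B)$ and the five moment equations
\begin{equation}\label{euler}
\int_{\R^3}(1,p,p^0)\big\{\partial_t+\hp\cdot\nabla_x-(E+\hp\times B)\cdot\nabla_p\big\}\M\ud p=0.
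\end{equation}
Fix $\bar T>0$ and put $z=(n-\bar n,u,T-\bar T,E,B)$. We start from the same fluid solutions as \cite{OWX}.

\begin{theorem}[Theorem 2.2 of \cite{GIP}, as quoted in \cite{OWX}]
Irrotational initial data close enough to the equilibrium $z=0$ generate a global solution of the relativistic Euler-Maxwell system with
\begin{equation}\label{decay}
\nm{z(t)}_{H^{N_c}}+(1+t)^{101/100}\nm{z(t)}_{W^{3,\infty}}\le\delta\qquad(t\ge0),
\end{equation}
where $N_c$ is a sufficiently large integer and $\delta>0$ is small.
\end{theorem}

Only the equations and \eqref{decay} will be used. For a triple $\FF=(F',E',B')$, $s\in\{0,1,2\}$ and $\theta\in\R$, set
\[
[\FF]_{s,\theta}=\nm{e^{\theta\psi}\M^{-1/2}F'}_{H^s_xL^2_p}+\nm{E'}_{H^s}+\nm{B'}_{H^s},\qquad \psi(p)=\max\{p^0-\e^{-1},0\}.
\]
The parameter $\theta$ affects only the tail $p^0>\e^{-1}$. The limit in \cite{OWX} is taken in $[\,\cdot\,]_{2,0}$.

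\begin{theorem}\label{main}
There are $\delta_0,C_*,C>0$, depending only on $\bar n$ and $\bar T$, with the following property. Let $\FF_0$ be an Euler-Maxwell solution satisfying \eqref{decay} with $\delta\le\delta_0$ and $N_c\ge4$. Put $\vartheta=100C_*\delta$, and fix $\theta_0\in[0,\vartheta]$ and $A>0$. Suppose that $\FF^\e(0)$ satisfies the divergence constraints in \eqref{max} and
\begin{equation}\label{data}
[(\FF^\e-\FF_0)(0)]_{2,\theta_0}\le A\e.
\end{equation}
Then the following statements hold for all sufficiently small $\e$ and $0\le t\le\bar t=\e^{-1/3}$.

\emph{(i)} The system \eqref{vml}--\eqref{max} has a unique solution in the class of Section \ref{sec:notation}, and
\begin{equation}\label{limit}
[(\FF^\e-\FF_0)(t)]_{2,\theta_0-\vartheta}\le C\e\,(A+1+t).
\end{equation}
If $F^\e(0)\ge0$, then $F^\e(t)\ge0$.

\emph{(ii)} Let $N\ge1$ and let $N_c$ be large in terms of $N$. Let $\FF_1,\dots,\FF_N$ be the Hilbert coefficients, with any fixed macroscopic initial values in $H^{N_c}$. Then $\mathbf R_N=\FF^\e-\sum_{j=0}^N\e^j\FF_j$ satisfies
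\begin{equation}\label{expansion}
[\mathbf R_N(t)]_{s,\theta_0-\vartheta}\le C[\mathbf R_N(0)]_{s,\theta_0}+C_N\,\e^{N+1}(1+t)^{1+3N/2},\qquad s=0,1,2,
\end{equation}
with $C_N$ independent of $\e$ and $t$.
\end{theorem}

\begin{remark}[The theorem of Ouyang-Wu-Xiao]\label{rem:owx}
Take $\theta_0=\vartheta$. Then \eqref{limit} is the limit of \cite[Theorem 1.2]{OWX}, in the same norm and on the same interval, with the rate $\e^{2/3}$. For $N=2k-1$, the remainder $\FF_R^\e=\e^{-k}\mathbf R_N$ of that paper satisfies
\begin{equation}\label{FR}
\sup_{t\le\bar t}\,[\FF^\e_R(t)]_{s,0}\ls[\FF^\e_R(0)]_{s,\vartheta}+\e^{1/6},\qquad s=0,1,2.
\end{equation}
The solutions of \cite{OWX} are constructed in Proposition 2.1 there, for $k\ge3$. Its hypothesis implies
\[
[\FF^\e_R(0)]_{s,0}\ls\e^{-s/2},\qquad \nm{e^{p^0/(5T_c)}\M^{-1/2}F^\e_R(0)}_{H^2_xL^2_p}\ls\e^{-3/2},
\]
for a fixed $T_c\ge\sup T$. For small $\delta$ we have $e^{\vartheta\psi}\le1+e^{-c/\e}e^{p^0/(5T_c)}$. Hence $[\FF^\e_R(0)]_{s,\vartheta}\ls\e^{-s/2}$, and these data satisfy \eqref{data}. Now \eqref{FR} gives the remainder bound $[\FF^\e_R(t)]_{s,0}\ls\e^{-s/2}$ of \cite{OWX}. The auxiliary weighted and dissipation functionals of that paper are not needed, and we do not estimate them.
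\end{remark}

\begin{remark}[The tail]
The statement of \cite[Theorem 1.2]{OWX} displays only \eqref{data} with $\theta_0=0$. The weighted hypothesis enters through the proposition just quoted. With $\theta_0=0$ alone, Theorem \ref{main} still gives existence, positivity and convergence, in a norm that is weakened only on $p^0>\e^{-1}$. Some loss there is unavoidable: by Appendix \ref{app:tail}, $[\FF^\e-\FF_0]_{2,0}$ can become infinite.
\end{remark}

\subsection{Relativistic Landau Equation}

Deleting the fields from \eqref{vml} and \eqref{euler} gives the relativistic Landau (r-LAN) equation and the relativistic Euler equations. Small data in $H^{N_c}$, $N_c\ge5$, generate Euler solutions that stay small on some interval $[0,t_0]$ (see \cite{SS}).

\begin{theorem}\label{main2}
Let $z=(n-\bar n,u,T-\bar T)$ come from a solution of the relativistic Euler equations with
\[
(1+t_0)\sup_{0\le t\le t_0}\big(\nm{z(t)}_{H^{N_c}}+\nm{z(t)}_{W^{3,\infty}}\big)\le\delta\le\delta_0.
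\]
Then Theorem \ref{main} holds for the r-LAN equation, with the fields omitted and $\bar t=t_0$.
\end{theorem}

As in Remark \ref{rem:owx}, this contains \cite[Theorem 1.4]{OWX}.

\subsection{Background and Literature}

Linearizing at a local Maxwellian produces a term that grows in momentum faster than the collisional dissipation. For the Boltzmann equation, Caflisch \cite{Caflisch} handled it by splitting the remainder into two coupled pieces, and Guo-Jang-Jiang \cite{GJJ} by coupling an $L^2$ estimate to a weighted $L^\infty$ estimate. Relativistic versions of the second method appear in Speck-Strain \cite{SS}, Guo-Xiao \cite{GX} and, with the Newtonian limit, Wang-Xiong-Zhang \cite{WXZ}. Guo-Jang \cite{GJ} used the integrable decay of a plasma flow to reach times that grow as $\e\to0$.

For Landau-type equations the closest work is \cite{OWX}. It combines three unweighted and three weighted energy estimates with a macroscopic dissipation estimate and a continuity argument. In the non-relativistic case, Lei-Liu-Xiao-Zhao \cite{LLXZ1,LLXZ2} couple two families of estimates, around a local and a global Maxwellian. In \cite{OWX,LLXZ1} each spatial derivative of the remainder costs $\e^{-1/2}$, and a long expansion pays for this loss. Duan-Yang-Yu \cite{DYY} obtain the non-relativistic Euler limit with a single corrector, by coupling a Navier-Stokes-type system to a microscopic equation.

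Several of our tools are borrowed. Exponential weights that decrease in time go back to Ukai \cite{Ukai} and are central in \cite{OWX}. The growth term is split at an $\e$-dependent momentum in \cite{GJJ,OWX}. At first order, our modified derivative is Kato's adiabatic connection \cite{Kato}, and it plays the role of the block normal form for relaxation systems \cite{Yong}. Conjugation by a slowly varying exponential is the device of Combes-Thomas \cite{CT}. Fixed point arguments are standard for incompressible limits \cite{BU}. Our contribution is to put the momentum threshold into the weight and the projection into the derivatives, so that one estimate closes by itself.

\section{Formulation and Discussion}

\subsection{Hilbert Expansion for the Relativistic Vlasov-Maxwell-Landau System}

A bar denotes the value at $z=0$. Put $\kappa=(4\pi/\bar T)^{1/2}$ and define $U=(f,\fe,\fb)$ by
\begin{equation}\label{unknown}
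\FF^\e-\FF_0=\big(\M^{1/2}f,\ \kappa\bar T\fe,\ \kappa\bar T\fb\big).
\end{equation}
A scalar function $g$ is identified with $(g,0,0)$. Multiplication operators such as $\psi$ or $p^0$ act by $\psi U=(\psi f,0,0)$. Exponential weights leave the fields unchanged: $e^\phi U=(e^\phi f,\fe,\fb)$. Let
\[
\zeta=-\nabla_p\log\M^{1/2}=\frac{u^0\hp-u}{2T},\qquad m=(\partial_t+\hp\cdot\nabla_x)\log\M^{1/2}.
\]
The evolution equations in \eqref{vml}--\eqref{max} become
\begin{equation}\label{eq}
\cT U+\frac1\e\cL U=\frac1\e\Gamma[U,U]+\cQ[U,U]+S,\qquad \cT=\partial_t+\cA+m+\cR,
\end{equation}
where
\begin{align*}
\cA U&=\Big(\hp\cdot\nabla_xf+\kappa\,\fe\cdot\hp\,\Mb^{1/2},\ -\nabla_x\times\fb-\kappa\int\hp\,\Mb^{1/2}f\ud p,\ \nabla_x\times\fe\Big),\\
\cR U&=\Big(-(E+\hp\times B)\cdot(\nabla_p-\zeta)f+\kappa(\fe+\hp\times\fb)\cdot\big(2\bar T\zeta\M^{1/2}-\hp\,\Mb^{1/2}\big),\\
&\hspace{5cm}-\kappa\int\hp\,\big(\M^{1/2}-\Mb^{1/2}\big)f\ud p,\ 0\Big),\\
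\Gamma[U,U]&=\M^{-1/2}\cC[\M^{1/2}f,\M^{1/2}f],\qquad \cQ[U,U]=\kappa\bar T(\fe+\hp\times\fb)\cdot(\nabla_p-\zeta)f,\\
\cL U&=-2\Gamma[\M^{1/2},U],\qquad S=-2\big\{m+(E+\hp\times B)\cdot\zeta\big\}\M^{1/2}.
\end{align*}
Here $\Gamma$ and $\cQ$ are the \emph{symmetric} bilinear maps with these diagonals. The operator $\cA$ is skew-symmetric, and its coefficients do not depend on $(t,x)$. The divergence constraints are propagated by conservation of charge, so we need not consider them further.

Let $\pk$ be the orthogonal projection of $L^2_p\times\R^6$ onto $\mathcal N\times\R^6$, where
\[
\mathcal N=\operatorname{span}\{\M^{1/2},\,p_i\M^{1/2},\,p^0\M^{1/2}\},
\]
and let $\pp=I-\pk$. Equation \eqref{euler} says that $\pk S=0$. Inserting $U=\sum_{j\ge1}\e^jU_j$ into \eqref{eq} gives the Hilbert hierarchy
\begin{equation}\label{hier}
\cL U_1=S,\qquad \cT U_j+\cL U_{j+1}=\sum_{i+l=j+1}\Gamma[U_i,U_l]+\sum_{i+l=j}\cQ[U_i,U_l]\quad(j\ge1),
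\end{equation}
with $i,l\ge1$. The free data are the macroscopic initial values $\pk U_j(0)$. The coefficient $\FF_j$ corresponds to $U_j$ as in \eqref{unknown}.

\subsubsection{Notation and Convention}\label{sec:notation}

For $\ell=-1,0,1$, let $\sH_\ell=H^\ell(\R^3_p)\times\R^6$, with norm $|\cdot|_\ell$. We write $\nm{\cdot}_{s,\ell}$ for the norm of $H^s_x\sH_\ell$ and $\br{\cdot,\cdot}$ for the pairing of $L^2_x\sH_0$. We put $\br{G,H}_s=\sum_{|\alpha|\le s}\br{\partial_x^\alpha G,\partial_x^\alpha H}$. Unless stated otherwise, constants depend only on $\bar n$ and $\bar T$.

Let $Z(t)=\delta(1+t)^{-101/100}$. The fluid equations express $\partial_tz$ through $z$ and $\nabla_xz$. Thus, for small $\e$ and $t\le\bar t$,
\begin{equation}\label{Z}
\sum_{|\alpha|\le3}|\partial^\alpha_{t,x}z|\ls Z,\qquad \e\le Z\le\delta,\qquad\int_0^{\bar t}Z\ud t\le100\,\delta.
\end{equation}
Since $\log\M$ is affine in $(p,p^0)$, we have $|\partial_x^\alpha m|\ls Zp^0$ for $|\alpha|\le2$. We can therefore fix $C_*$ so that
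\begin{equation}\label{Cstar}
|\br{mG,G}_s|\le(C_*-1)Z\,\nm{\sqrt{p^0}\,G}_{s,0}^2,\qquad s=0,1,2.
\end{equation}
Our weight is
\begin{equation}\label{weight}
w(t,p)=e^{\theta(t)\psi(p)},\qquad\theta(t)=\theta_0-C_*\int_0^tZ\in[\theta_0-\vartheta,\theta_0].
\end{equation}
For any weight $w$ we write $\cL_w=w\cL w^{-1}$ and $\Gamma_w[G,H]=w\Gamma[w^{-1}G,w^{-1}H]$, and we define $\cQ_w$ in the same way. We also set $\cR_w=w(\cA+\cR)w^{-1}-\cA$.

Let $\cV^s$ be the space with norm $\nm G_{s,1}+\nm{\sqrt\psi\,G}_{s,0}$. A \emph{solution} of \eqref{eq} on $[0,\tau]$, exact or approximate, is required to satisfy $wU\in C([0,\tau];H^2_x\sH_0)\cap L^2(0,\tau;\cV^2)$. With time norms taken over $[0,\tau]$, define
\begin{align*}
\nm G_{X^s}&=\nm G_{L^\infty_tH^s_x\sH_0}+(1+\tau)^{-1/2}\nm G_{L^2_tH^s_x\sH_1},\\
\nm\Sigma_{Y^s}&=\nm{\pk\Sigma}_{L^1_tH^s_x\sH_0}+\e^{1/2}\nm\Sigma_{L^2_tH^s_x\sH_{-1}}.
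\end{align*}

\subsubsection{Key Proposition}

Both parts of Theorem \ref{main} come from one stability statement.

\begin{proposition}\label{key}
There is $\eta>0$ such that the following holds if $\delta$, and then $\e$, are small. Let $\tau\le\bar t$, and let $U_a$ be an approximate solution on $[0,\tau]$ with residual
\[
r=\cT U_a+\e^{-1}\cL U_a-\e^{-1}\Gamma[U_a,U_a]-\cQ[U_a,U_a]-S.
\]
Suppose that the datum $U(0)$ satisfies
\begin{equation}\label{small}
\nm{wU_a}_{X^2}+\nm{w(U-U_a)(0)}_{2,0}+\nm{wr}_{Y^2}\le\eta\,\e^{2/3}.
\end{equation}
Then \eqref{eq} has a unique solution on $[0,\tau]$ with this datum, and
\begin{equation}\label{stab}
\nm{w(U-U_a)}_{X^s}\ls\nm{w(U-U_a)(0)}_{s,0}+\nm{wr}_{Y^s},\qquad s=0,1,2.
\end{equation}
If $F^\e(0)\ge0$, then $F^\e\ge0$ on $[0,\tau]$.
\end{proposition}

\subsection{Technical Overview}

The first obstacle is the multiplier $m$, of size $Zp^0$. Write $p^0=\psi+\min\{p^0,\e^{-1}\}$. The decrease of $w$ in time absorbs the first part, and the dissipation absorbs the second. A weight normally destroys the identity $\cL\pk=0$, at a cost $\e^{-1}$. But $w=1$ except where $\M$ is exponentially small in $1/\e$, so here the cost is negligible. No separate unweighted estimate is needed.

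The second obstacle is that $\partial_x^\alpha$ does not commute with $\pk$. This is the source of the loss $\e^{-1/2}$ per derivative. We use $\pk\partial_x^\alpha\pk+\pp\partial_x^\alpha\pp$ instead. It commutes with $\pk$, and it differs from $\partial_x^\alpha$ by a lower-order operator of size $Z$.

The dissipation controls a full $p$-derivative, so the nonlinearity is a bounded bilinear map from $X^2\times X^s$ to $Y^s$. Its norm is $O(\e^{-1/2}(1+\tau)^{1/2})$, and the perturbation has size $\e(1+\delta\tau)$. The product is small up to $\tau=\e^{-1/3}$, so one contraction constructs the solution on the whole interval.

Section 3 treats the collision operator, and Section 4 contains the energy estimate. Sections 5--7 prove Proposition \ref{key} and the two theorems. Appendix \ref{app:coef} constructs the higher coefficients, which are needed only for part (ii).

\section{Preliminaries}

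The first two lemmas are known; see Lemou \cite{Lemou} and Strain-Guo \cite{SG}. We include proofs that cover every $\bar T>0$.

\begin{lemma}\label{lem:kernel}
For $p\ne q$, the matrix $\Phi(p,q)=\Phi(q,p)$ is non-negative with null space $\R(\hp-\hat q)$. For every $c>0$,
\begin{equation}\label{HS}
\sup_p\int_{\R^3}|\Phi(p,q)|^2e^{-cq^0}\ud q<\infty.
\end{equation}
The matrix $\sigma(p)=\int\Phi(p,q)\Mb(q)\ud q$ is uniformly positive definite.
\end{lemma}

\begin{proof}
With $g=\operatorname{diag}(-1,1,1,1)$, the matrix in braces in \eqref{kernel} is the spatial block of
\[
(\rho^2-1)g^{\mu\nu}-p^\mu p^\nu-q^\mu q^\nu+\rho(p^\mu q^\nu+q^\mu p^\nu)=(\rho^2-1)(e_1^\mu e_1^\nu+e_2^\mu e_2^\nu).
\]
Here $e_1^\mu,e_2^\mu$ are an orthonormal basis of the spacelike plane orthogonal to $p^\mu$ and $q^\mu$. The identity is checked by contracting with these four vectors. Hence $\Phi\ge0$, and $\Phi\xi=0$ exactly when $(0,\xi)\in\operatorname{span}\{p^\mu,q^\mu\}$.

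A unit vector $e^\mu$ orthogonal to $q^\mu$ has $e^0=e\cdot\hat q$, so $|e|\le q^0$. Writing $p^\mu=\rho q^\mu+\sqrt{\rho^2-1}\,e^\mu$, we get $|p-q|\le2q^0\sqrt{\rho^2-1}$. Since $\rho\le2p^0q^0$,
\[
|\Phi|\le4(q^0)^2\frac{\rho}{\sqrt{\rho^2-1}}\le4(q^0)^2\Big(1+\frac{2q^0}{|p-q|}\Big),
\]
which gives \eqref{HS}.

Suppose that $\xi_j\cdot\sigma(p_j)\xi_j\to0$ for unit vectors $\xi_j\to\xi$. If a subsequence of $p_j$ converges to $p$, Fatou's lemma makes $\xi$ parallel to $\hp-\hat q$ for almost every $q$, which is impossible. Otherwise we may assume $\hp_j\to\nu$ with $|\nu|=1$. Then, with $d=q^0-\nu\cdot q$,
\[
\xi_j\cdot\Phi(p_j,q)\xi_j\to\frac{d^2-(\nu\cdot\xi)^2+2d(\nu\cdot\xi)(q\cdot\xi)}{q^0d}.
\]
The limit is positive near any $q\ne0$ orthogonal to $\nu$ and $\xi$. This again contradicts Fatou's lemma.
\end{proof}

Exchanging $p$ and $q$ gives the weak form
\[
\int\big(\cC[g,h]+\cC[h,g]\big)\chi\ud p=-\iint\big(\nabla\chi(p)-\nabla\chi(q)\big)\cdot\Phi\,\big\{\nabla g(p)h(q)-g(p)\nabla h(q)\big\}\ud p\ud q.
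\]
Together with $\Phi(\hp-\hat q)=0$, it shows that $\pk\Gamma=0$, that $\cL$ is symmetric, and that $\pk\cL=\cL\pk=0$.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $(\overline\cL G,G)_{\sH_0}\ge c\,|(I-\overline\pk)G|_1^2$ for $G\in\sH_1$.
\end{lemma}

\begin{proof}
Let $f$ be the first component of $G$. Put $\chi=\Mb^{-1/2}f$ and $v=\Mb^{1/2}\nabla\chi=\nabla f+\bar\zeta f$. The weak form gives
\begin{align*}
(\overline\cL f,f)&=\frac12\iint\Mb(p)\Mb(q)\,\big|\Phi^{1/2}\big(\nabla\chi(p)-\nabla\chi(q)\big)\big|^2\ud p\ud q\\
&=\int v\cdot\sigma v\ud p-\iint\Mb^{1/2}(p)\Mb^{1/2}(q)\,v(p)\cdot\Phi\,v(q)\ud p\ud q.
\end{align*}
The last kernel is Hilbert-Schmidt by \eqref{HS}. Moreover
\[
\int|v|^2=\int|\nabla f|^2+\big(|\bar\zeta|^2-\nabla\cdot\bar\zeta\big)f^2,
\]
and the potential tends to $(2\bar T)^{-2}$ at infinity. So the form is non-negative, and it is bounded below by $c|f|_1^2$ minus a compact form on $H^1_p$. By weak compactness, it is coercive on the orthogonal complement of its null space.

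If the form vanishes, then $\nabla\chi(p)-\nabla\chi(q)$ is parallel to $\hp-\hat q$ almost everywhere. Subtract some $b\cdot p+b_0p^0$ from $\chi$ so that $\nabla\chi$ vanishes at two generic points $q_1,q_2$. Then $\nabla\chi(p)$ is parallel to both $\hp-\hat q_1$ and $\hp-\hat q_2$, so it vanishes almost everywhere. Thus the null space is $\overline{\mathcal N}$.
\end{proof}

In the next lemma, $z\in\R^{11}$ is a parameter.

\begin{lemma}\label{lem:op}
There is $\lambda_0>0$ such that the following statements hold uniformly for $|z|\le\lambda_0$ and for weights $w=e^{\phi(p)}$ with $|\phi|\le\lambda p^0$, $|\nabla\phi|\le\lambda$ and $\lambda\le\lambda_0$.

\emph{(a)} The operators $\Gamma_w,\cQ_w,\cL_w$, and each of their $z$-derivatives, satisfy
\begin{equation}\label{tri}
|\Gamma_w[G,H]|_{-1}+|\cQ_w[G,H]|_{-1}\ls|G|_0|H|_1+|G|_1|H|_0,\qquad|\cL_wG|_{-1}\ls|G|_1.
\end{equation}
In addition, $|(\cL_w-\overline\cL)G|_{-1}\ls(\lambda+|z|)|G|_1$.

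\emph{(b)} The operator $w(\cL+\pk)w^{-1}:\sH_1\to\sH_{-1}$ has a bounded inverse that is smooth in $z$.

\emph{(c)} Suppose that $\phi=0$ for $p^0\le\e^{-1}$. Then $\pk\Gamma_w$, $\pk\cL_w$, $\cL_w\pk$ and their $z$-derivatives satisfy \eqref{tri} with an extra factor $e^{-c/\e}$. Also, $\cR_w:\sH_1\to\sH_0$ has bounded $z$-derivatives and norm $O(|z|+e^{-c/\e})$.
\end{lemma}

\begin{proof}
(a) Put $\nabla^\phi=\nabla-\nabla\phi$. Since $\Phi(\zeta(p)-\zeta(q))=0$, the map $\Gamma_w$ is the symmetrization of
\[
(g,h)\mapsto(\nabla^\phi-\zeta)\cdot\int\Phi(p,q)\,(w^{-1}\M^{1/2})(q)\big\{\nabla^\phi g(p)h(q)-g(p)\nabla^\phi h(q)\big\}\ud q.
\]
For small $\lambda_0$, the functions $w^{\pm1}\M^{1/2}$, their $p$-gradients, and all $z$-derivatives of these are $O(e^{-cp^0})$. The function $\zeta$ and its $z$-derivatives are bounded. The Cauchy-Schwarz inequality in $q$ and \eqref{HS} now bound $\Gamma_w$. The bound for $\cQ_w$ is immediate, and $\cL_w=-2\Gamma_w[w\M^{1/2},\cdot\,]$.

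Setting $\phi$ and $z$ to zero changes $\nabla\phi$ and $\zeta$ by $O(\lambda+|z|)$. It changes $w^{\pm1}\M^{1/2}$ and their gradients by $O(\lambda+|z|)e^{-cp^0}$. This gives the bound for $\cL_w-\overline\cL$.

(b) The operator $\overline\cL+\overline\pk$ is invertible by Lemma \ref{lem:gap} and the Lax-Milgram theorem. Our operator is smooth in $z$ and lies within $O(\lambda_0)$ of it.

(c) On the first component, $\pk$ has a smooth, exponentially decaying kernel. Hence $\pk(1-w^{-1})$ and $(1-w)\pk$ are $O(e^{-c/\e})$ from $\sH_{-1}$ to $\sH_1$, with their $z$-derivatives. Now use
\[
\pk\Gamma_w=\pk(1-w^{-1})\Gamma_w,\qquad\pk\cL_w=\pk(1-w^{-1})\cL_w,\qquad\cL_w\pk=\cL_w(1-w)\pk.
\]
The smoothness of $\cR_w$ is clear from its formula. At $z=0$, its only coefficients are $\kappa(w^{\pm1}-1)\hp\,\Mb^{1/2}$, which are $O(e^{-c/\e})$ in $L^2_p$.
\end{proof}

From now on $w$ is the weight \eqref{weight}, and $\delta_0$ is so small that $\delta,\vartheta\le\lambda_0/4$. If $\pk\Sigma=0$, we write $\cL^{-1}\Sigma=(\cL+\pk)^{-1}\Sigma$. This is the solution of $\cL G=\Sigma$ with $\pk G=0$.

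\section{Weighted Energy Estimate}

Conjugating the left side of \eqref{eq} by $w$ leads to the linear problem
\begin{equation}\label{lin}
(\partial_t+\cA)G+\mathcal G(t)G=\Sigma,\qquad\mathcal G=(m+C_*Z\psi)+\cR_w+\e^{-1}\cL_w.
\end{equation}

\begin{proposition}\label{linear}
Let $\delta$, and then $\e$, be small. Let $s\in\{0,1,2\}$ and $\tau\le\bar t$. For $G(0)\in H^s_x\sH_0$ and $\Sigma\in Y^s$, problem \eqref{lin} has a unique solution in $C([0,\tau];H^s_x\sH_0)\cap L^2(0,\tau;\cV^s)$. It satisfies
\begin{equation}\label{linest}
\nm G_{X^s}\le K\big(\nm{G(0)}_{s,0}+\nm\Sigma_{Y^s}\big),
\end{equation}
where $K$ depends only on $\bar n$ and $\bar T$.
\end{proposition}

\begin{proof}
For $|\alpha|\le s$ define
\[
D^\alpha=\pk\partial_x^\alpha\pk+\pp\partial_x^\alpha\pp,\qquad\br{G,H}_*=\sum_{|\alpha|\le s}\br{D^\alpha G,D^\alpha H}.
\]
Since $D^\alpha\pk=\pk D^\alpha$, \emph{the projection $\pk$ is symmetric for $\br{\cdot,\cdot}_*$}. By the Leibniz rule,
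\[
D^\alpha=\partial_x^\alpha+\mathcal K_\alpha,\qquad\mathcal K_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(2\pk-I)(\partial_x^\beta\pk)\,\partial_x^{\alpha-\beta}.
\]
The operator $\mathcal K_\alpha$ has order at most $|\alpha|-1$ and acts only on the first component. Its coefficients and their first $(t,x)$-derivatives are integral operators in $p$. By \eqref{Z}, their kernels are smooth, exponentially decaying and of size $O(Z)$. Therefore
\begin{align}
|\br{G,H}_*-\br{G,H}_s|&\ls Z\,\nm{(p^0)^{-1}G}_{s,-1}\nm H_{s,0},\label{compare}\\
\nm{[\partial_t+\cA,D^\alpha]G}_{0,0}=\nm{[\partial_t+\cA,\mathcal K_\alpha]G}_{0,0}&\ls Z\,\nm G_{s,0}.\label{comm}
\end{align}
Set
\[
\cE=\br{G,G}_*\approx\nm G_{s,0}^2,\qquad\cD=\e^{-1}\nm{\pp G}_{s,1}^2,
\]
so that $\nm G_{s,1}^2\ls\cE+\e\cD$. Apply $D^\alpha$ to \eqref{lin} and pair with $D^\alpha G$. As $\cA$ is skew-symmetric, \eqref{comm} gives
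\begin{equation}\label{id}
\frac12\frac{\mathrm d\cE}{\mathrm dt}+\br{\mathcal GG,G}_*\le CZ\cE+\br{\Sigma,G}_*.
\end{equation}

\textbf{Momentum Growth Term:}
Splitting $G=\pk G+\pp G$, we have
\[
\nm{\min\{p^0,\e^{-1}\}^{1/2}G}_{s,0}^2\le2\nm{\sqrt{p^0}\,\pk G}_{s,0}^2+2\e^{-1}\nm{\pp G}_{s,0}^2\ls\cE+\cD.
\]
Since $p^0=\psi+\min\{p^0,\e^{-1}\}$, it follows from \eqref{Cstar} and \eqref{compare} that
\[
\br{(m+C_*Z\psi)G,G}_*\ge Z\nm{\sqrt\psi\,G}_{s,0}^2-CZ(\cE+\cD).
\]

\textbf{Field Term:}
By Lemma \ref{lem:op}(c) and $e^{-c/\e}\ls\e Z$,
\[
|\br{\cR_wG,G}_*|\ls Z\nm G_{s,1}\nm G_{s,0}\ls Z(\cE+\cD).
\]

\textbf{Collision Term:}
Let $H=\pp G$. By Lemma \ref{lem:op}(c), $\cL_w$ differs from $\pp\cL_w\pp$ by $O(e^{-c/\e})$. The symmetry of $\pk$ then gives
\[
\e^{-1}\br{\cL_wG,G}_*\ge\e^{-1}\br{\cL_wH,H}_*-CZ(\cE+\cD).
\]
Note that $\overline\pk H=(\overline\pk-\pk)H$ has norm $O(\delta)\nm H_{s,1}$. Hence \eqref{compare} and Lemmas \ref{lem:op}(a) and \ref{lem:gap} yield
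\[
\br{\cL_wH,H}_*\ge\br{\overline\cL H,H}_s-C(\delta+\vartheta)\nm H_{s,1}^2\ge c\,\nm H_{s,1}^2=c\,\e\cD.
\]

\textbf{Source Term:}
Again by the symmetry of $\pk$,
\[
\br{\Sigma,G}_*=\br{\pk\Sigma,G}_*+\br{\Sigma,\pp G}_*\ls\nm{\pk\Sigma}_{s,0}\,\cE^{1/2}+\e^{1/2}\nm\Sigma_{s,-1}\cD^{1/2}.
\]

\textbf{Summary:}
Since $Z\le\delta$ is small, \eqref{id} becomes
\[
\frac{\mathrm d\cE}{\mathrm dt}+c\,\cD\le C\big(Z\cE+\nm{\pk\Sigma}_{s,0}\,\cE^{1/2}+\e\nm\Sigma_{s,-1}^2\big).
\]
By \eqref{Z} and Gronwall's inequality, $\sup\cE+\int_0^\tau\cD\ls\cE(0)+\nm\Sigma_{Y^s}^2$. This implies \eqref{linest}.

\textbf{Existence and Justification:}
In this step constants may depend on $\e$. Use the triple $\cV^s\subset H^s_x\sH_0\subset(\cV^s)'$. The operators $\mathcal G(t):\cV^s\to(\cV^s)'$ are uniformly bounded. By \eqref{Cstar} and Lemmas \ref{lem:gap} and \ref{lem:op},
\[
\br{\mathcal GG,G}_s\ge c\nm G_{\cV^s}^2-C\nm G_{s,0}^2.
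\]
Under these two conditions, Lions' theorem \cite[Theorem 10.9]{Brezis} solves $\partial_tG+\mathcal GG=\Sigma$ in $L^2_t\cV^s\cap H^1_t(\cV^s)'$, for every datum in $H^s_x\sH_0$ and every source in $L^2_t(\cV^s)'$.

Let $J_\nu$ be an even mollifier in $x$. The operator $J_\nu\cA J_\nu$ is bounded and skew-symmetric, so the theorem also applies to $\mathcal G+J_\nu\cA J_\nu$. The resulting solutions are bounded in $L^2_t\cV^s$ uniformly in $\nu$, and a weak limit solves \eqref{lin}.

Any solution in $L^2_t\cV^s$ has $(\partial_t+\cA)G\in L^2_t(\cV^s)'$. Since $J_\nu$ commutes with $\partial_t+\cA$, the energy identity holds for $J_\nu G$ and for $(J_\nu-J_{\nu'})G$. Letting $\nu,\nu'\to0$ shows that $G\in C_tH^s_x\sH_0$ and that $G$ satisfies the identity too. By \eqref{comm}, the same argument applies to $D^\alpha G$ with $s=0$. This justifies \eqref{id}, and uniqueness follows from \eqref{linest}.
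\end{proof}

\section{Proof of Proposition \ref{key}}

\textbf{Proof of Existence and Stability:}
Let $\cB=\e^{-1}\Gamma_w+\cQ_w$. By \eqref{tri} and the embeddings $H^2_x\subset L^\infty_x$ and $H^1_x\subset L^4_x$,
\begin{equation}\label{product}
\nm{\Gamma_w[G,H]}_{s,-1}+\nm{\cQ_w[G,H]}_{s,-1}\ls\nm G_{2,0}\nm H_{s,1}+\nm G_{2,1}\nm H_{s,0}.
\end{equation}
By Lemma \ref{lem:op}(c), the right side also bounds $\nm{\pk\cB[G,H]}_{s,0}$. Its $L^2_t$ norm is at most $2(1+\tau)^{1/2}\nm G_{X^2}\nm H_{X^s}$. Since $\tau\le\e^{-1/3}$, we obtain
\begin{equation}\label{bil}
\begin{aligned}
\nm{\cB[G,H]}_{Y^s}&\le C\big\{(1+\tau)+\e^{-1/2}(1+\tau)^{1/2}\big\}\nm G_{X^2}\nm H_{X^s}\\
&\le K_1\e^{-2/3}\nm G_{X^2}\nm H_{X^s}.
\end{aligned}
\end{equation}

A function $U$ solves \eqref{eq} exactly when $H=w(U-U_a)$ solves \eqref{lin} with
\[
\Sigma=\cB[2wU_a+H,H]-wr.
\]
Let $\Psi(H)$ be the solution of \eqref{lin} with this source and the prescribed datum. By \eqref{small}, $\nm{\Psi(0)}_{X^2}\le K\eta\e^{2/3}$. The difference $\Psi(H)-\Psi(H')$ has zero datum and source $\cB[2wU_a+H+H',H-H']$. Choose $\eta$ with
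\[
KK_1(2+8K)\eta\le\tfrac12.
\]
Then $\Psi$ is $\frac12$-Lipschitz on the ball of radius $4K\eta\e^{2/3}$ in $X^2$, and it preserves the ball of half that radius. It therefore has a fixed point $H$ in the smaller ball. For this $H$, \eqref{linest} and \eqref{bil} give
\[
\nm H_{X^s}\le K\big(\nm{H(0)}_{s,0}+\nm{wr}_{Y^s}\big)+\tfrac12\nm H_{X^s},
\]
which is \eqref{stab}.

Suppose that another solution $H'$ agrees with $H$ on $[0,t_1]$, where $0\le t_1<\tau$. By continuity, $\mathbf 1_{[0,t_2]}H'$ lies in the larger ball for some $t_2>t_1$. The Lipschitz bound then gives $H'=H$ on $[0,t_2]$. This proves uniqueness.

\textbf{Proof of Positivity:}
Equation \eqref{vml} can be written as
\begin{equation}\label{FP}
(\partial_t+\hp\cdot\nabla_x)F^\e=\nabla_p\cdot(a\nabla_pF^\e-bF^\e),
\end{equation}
where
\[
a=\frac1\e\int\Phi F^\e(q)\ud q,\qquad b=\frac1\e\int\Phi\nabla_qF^\e(q)\ud q-(E^\e+\hp\times B^\e).
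\]
By \eqref{HS}, $|\e a-\sigma|\ls\delta+\nm{wU}_{2,0}$ and $\e|b|\ls1+\nm{wU}_{2,1}$. Thus $a$ is bounded and uniformly elliptic, and $b\in L^2_tL^\infty_{x,p}$.

Let $F_-=\max\{-F^\e,0\}$. Where $F^\e<0$, both $F_-$ and $\M$ are at most $|F^\e-\M|$. Hence $F_-\in L^2_tH^1_{x,p}$. For almost every $x$ we have $F^\e\in L^2_tH^1_p\cap H^1_tH^{-1}_p$, so we may test \eqref{FP} with $-F_-$. Integrating in $x$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\nm{F_-}_{L^2}^2+c\nm{\nabla_pF_-}_{L^2}^2\le\nm b_{L^\infty}\nm{F_-}_{L^2}\nm{\nabla_pF_-}_{L^2}.
\]
If $F_-(0)=0$, Gronwall's inequality gives $F_-=0$. \qed

\section{Proof of Theorem \ref{main}}

\textbf{Proof of the Limit:}
Let $U_1^\perp=\cL^{-1}S$. The source $S$ is linear in $(\nabla_{t,x}z,E,B)$, with coefficients smooth in $z$. By Lemma \ref{lem:op}(b) with $\phi=\lambda_0p^0$, and since $\nm z_{H^4}\le\delta$,
\begin{equation}\label{U1}
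\sum_{|\alpha|\le1}\nm{e^{\lambda_0p^0}\partial_{t,x}^\alpha U_1^\perp}_{2,1}\ls\delta,\qquad\text{so}\qquad\nm{e^{\lambda_0p^0/2}\cT U_1^\perp}_{2,0}\ls\delta.
\end{equation}
Take $U_a=\e U_1^\perp$. It has no field components, so its residual is $r=\e\cT U_1^\perp-\e\Gamma[U_1^\perp,U_1^\perp]$. By \eqref{data}, \eqref{product} and \eqref{U1}, the left side of \eqref{small} is at most
\[
C\e\big(A+\delta(1+\tau)\big)\le C\big(A\e^{1/3}+2\delta\big)\e^{2/3}.
\]
Thus Proposition \ref{key} applies for every $\tau\le\bar t$, once $\delta_0$ and then $\e$ are small. Taking $\tau=\bar t$ gives existence, uniqueness and positivity. Taking $\tau=t$ in \eqref{stab} gives \eqref{limit}, because $\theta(t)\ge\theta_0-\vartheta$.

\textbf{Proof of the Expansion:}
Here the constants in $\ls$ and $O(\cdot)$ may depend on $N$, $A$ and the coefficients. Put $J=2N+4$, and continue the hierarchy with $\pk U_j(0)=0$ for $N<j\le J+1$. By Proposition \ref{coef}, for $t\le\bar t$,
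\begin{equation}\label{size}
\e^j\nm{wU_j(t)}_{2,1}\ls\e^j(1+t)^{(3j-1)/2}\ls\e^{j/2+1/6}.
\end{equation}
Take $U_a=\sum_{j=1}^J\e^jU_j$ and $\tau=\bar t$. By \eqref{size} and \eqref{coef1}, $\nm{wU_a}_{X^2}\le C\delta\e^{2/3}+O(\e)$, with $C$ independent of $N$. Also, $\nm{w(U-U_a)(0)}_{2,0}=O(\e)$. By \eqref{hier},
\[
r=-\e^J\cL U_{J+1}-\sum_{\substack{i,l\le J\\i+l\ge J+2}}\e^{i+l-1}\Gamma[U_i,U_l]-\sum_{\substack{i,l\le J\\i+l\ge J+1}}\e^{i+l}\cQ[U_i,U_l].
\]
Hence $\nm{wr}_{2,-1}\ls\e^{(J-1)/2}$, and $\nm{wr}_{Y^2}\ls\e^{J/2-1}=\e^{N+1}$. So \eqref{small} holds, and \eqref{stab} applies to the solution found above. By \eqref{size}, the terms of $U_a$ with $N<j\le J$ are $O(\e^{N+1}(1+t)^{1+3N/2})$. Removing them at times $0$ and $t$ gives \eqref{expansion}. \qed

\section{Relativistic Landau Equation}

\begin{proof}[Proof of Theorem \ref{main2}]
Delete the field components, so that $\cA=\hp\cdot\nabla_x$ and $\cR=\cQ=0$. Take $Z=\delta/(1+t_0)$ and $\bar t=t_0$. Then \eqref{Z} holds and $\bar t\le\e^{-1/3}$ for small $\e$, so Sections 3--6 apply without change. The coefficients are constructed as in Appendix \ref{app:coef}. On the fixed interval $[0,t_0]$ they are bounded by \eqref{hyp} alone, and Lemma \ref{disp} is not needed.
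\end{proof}

\appendix

\section{Expansion of the Relativistic Vlasov-Maxwell-Landau System}\label{app:coef}

In \cite[Proposition A.1]{OWX} the growth rate $(1+t)^j$ is stated, with a reference to the Boltzmann case \cite{GX}. We do not use that statement. The following weaker rate is all we need.

\begin{proposition}\label{coef}
Let $J\ge1$, and let $N_c$ be large in terms of $J$. Given macroscopic initial values in $H^{N_c}$, the hierarchy \eqref{hier} determines $U_1,\dots,U_{J+1}$, and
\begin{align}
\nm{e^{\lambda_0p^0/2}U_j(t)}_{2,1}&\le C_j(1+t)^{(3j-1)/2},\label{coefj}\\
\nm{e^{\lambda_0p^0/2}U_1(t)}_{2,1}&\le C\big(\nm{\pk U_1(0)}_{2,0}+\delta(1+t)\big).\label{coef1}
\end{align}
The constant $C$ depends only on $\bar n$ and $\bar T$.
\end{proposition}

\textbf{Construction:}
The Gram-Schmidt process gives an isometry $\iota(z)$ from $\R^{11}$ onto the range of $\pk$, smooth in $z$. Write $U_j=\iota V_j+U_j^\perp$. Then \eqref{hier} is equivalent to $U_1^\perp=\cL^{-1}S$ together with
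\begin{align}
\iota^*\cT\iota V_j&=h_j:=\iota^*\Big(\sum_{i+l=j}\cQ[U_i,U_l]-\cT U_j^\perp\Big),\label{macro}\\
U_{j+1}^\perp&=\cL^{-1}\Big(\sum_{i+l=j+1}\Gamma[U_i,U_l]+\sum_{i+l=j}\cQ[U_i,U_l]-\cT U_j\Big).\label{micro}
\end{align}
Indeed, \eqref{macro} is the solvability condition for \eqref{micro}. We have
\[
\iota^*\cT\iota=\partial_t+\cA_0+\cR_0,\qquad\cA_0=\bar\iota^{\,*}\cA\,\bar\iota.
\]
The operator $\cA_0$ is skew-symmetric with constant coefficients. The operator $\cR_0$ is of first order in $x$, with symmetric principal part. Its coefficients are smooth functions of $(z,\nabla_{t,x}z)$ that vanish at zero.

The argument below has finitely many steps, and each costs finitely many derivatives. Bounds on derivatives are therefore understood up to an order that can be made as large as needed by increasing $N_c$. Constants may depend on that order and on the data. With this convention, interpolation in \eqref{decay} gives $\nm{\partial^\alpha_{t,x}z}_{L^\infty}\ls(1+t)^{-\beta}$ for $\beta=201/200$. Since $\beta>1$, the symmetric hyperbolic system $(\partial_t+\cA_0+\cR_0)V=h$ has a unique solution, with
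\begin{equation}\label{hyp}
\nm{V(t)}_{H^s}\ls\nm{V(0)}_{H^s}+\int_0^t\nm h_{H^s}.
\end{equation}
For $s=2$ only \eqref{Z} is used, so the constant depends only on $\bar n$ and $\bar T$. Together with \eqref{U1}, this proves \eqref{coef1}.

\textbf{Growth Classes:}
Let time norms be taken over $[0,\tau]$. For a function $h(t,x)$ with values in a Hilbert space, we write
\begin{align*}
h\in\cX^a&\quad\text{if}\quad\nm{\partial_{t,x}^\alpha h}_{L^\infty_tL^2_x}+\nm{\partial_{t,x}^\alpha h}_{L^2_tL^\infty_x}\ls\tau^a\quad\text{for }\tau\ge1,\\
h\in\cY^a&\quad\text{if}\quad\nm{\partial_{t,x}^\alpha h}_{L^2_tL^2_x}+\nm{\partial_{t,x}^\alpha h}_{L^1_tL^\infty_x}\ls\tau^a\quad\text{for }\tau\ge1.
\end{align*}
Both classes are preserved by differentiation and by bounded operators that depend smoothly on $(z,\nabla_{t,x}z)$. Also, $z\in\cX^0$. The Sobolev inequality in $t$ and H\"older's inequality give
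\begin{equation}\label{rules}
\cY^a\subset\cX^a\subset\cY^{a+1/2},\qquad\cX^a\cdot\cX^b\subset\cY^{a+b}.
\end{equation}
The next lemma uses the well-known Klein-Gordon structure of the linearized Euler-Maxwell system (see \cite{GM,GIP}).

\begin{lemma}\label{disp}
Let $a\ge1$ and $h\in\cY^{a-1/2}$. If $(\partial_t+\cA_0+\cR_0)V=h$ and $V(0)\in H^{N_c}$, then $V\in\cX^a$.
\end{lemma}

\begin{proof}
The space $\overline{\mathcal N}$ is spanned by two radial functions and the three functions $p_i\Mb^{1/2}$. By rotational symmetry, there are orthonormal coordinates $V=(y_1,y_2,v,\fe,\fb)$ in which
\[
\cA_0V=\big(c_1\nabla\cdot v,\ 0,\ c_1\nabla y_1+\omega\fe,\ -\nabla\times\fb-\omega v,\ \nabla\times\fe\big).
\]
Here $c_1,\omega>0$, because $\int\hp_1p_1\Mb\ud p>0$. Separating longitudinal and transverse parts, we find that the symbol has the eigenvalues $0$, $\pm i\Lambda_1$ and $\pm i\Lambda_2$, where
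\[
\Lambda_1^2=\omega^2+c_1^2|\xi|^2,\qquad\Lambda_2^2=\omega^2+|\xi|^2.
\]
The spectral projections are orthogonal, hence bounded on $H^s$. The projection onto the kernel is $(I+\Lambda_1^{-2}\cA_0^2)(I+\Lambda_2^{-2}\cA_0^2)$. It maps $W^{4,\infty}$ to $L^\infty$, since each $\Lambda_l^{-2}$ has an integrable convolution kernel.

On the other modes we use the classical Klein-Gordon estimate in $\R^3$ \cite[Section 7.2]{Hormander},
\[
\nm{e^{it\Lambda_l}\Lambda_l^{-8}}_{L^1\to L^\infty}\ls(1+|t|)^{-3/2}.
\]
The right side is integrable in $t$. So the $TT^*$ argument and Young's inequality give $\nm{e^{\pm it\Lambda_l}g}_{L^2_tL^\infty_x}\ls\nm g_{H^4}$. Altogether,
\begin{equation}\label{str}
\nm{e^{-t\cA_0}g}_{L^2_tL^\infty_x}\ls\nm g_{H^4}+\tau^{1/2}\nm g_{W^{4,\infty}}.
\end{equation}

By \eqref{hyp}, $\nm V_{L^\infty_tH^s}+\nm{\cR_0V}_{L^1_tH^s}\ls\tau^a$. In particular,
\begin{equation}\label{boot}
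\nm V_{L^2_tW^{s,\infty}}\ls\tau^b
\end{equation}
holds with $b=a+\frac12$. Suppose that \eqref{boot} holds for some $b\ge a$. The Cauchy-Schwarz inequality on dyadic time intervals gives $\nm{\cR_0V}_{L^1_tW^{s-1,\infty}}\ls\tau^{b+1/2-\beta}$. Duhamel's formula and \eqref{str} then yield
\[
\nm V_{L^2_tW^{s-5,\infty}}\ls\tau^{1/2}+\nm{h-\cR_0V}_{L^1_tH^{s-1}}+\tau^{1/2}\nm{h-\cR_0V}_{L^1_tW^{s-1,\infty}}\ls\tau^a+\tau^{b-1/200}.
\]
After finitely many repetitions, \eqref{boot} holds with $b=a$. Time derivatives are bounded by using the equation.
\end{proof}

\begin{proof}[Proof of \eqref{coefj}]
We measure $U_j(t,x)$ in the norms $|e^{\lambda p^0}\cdot|_1$ for all $0<\lambda<\lambda_0$. The factor $p^0$ in $m$ is then harmless. Put $a_j=(3j-1)/2$, so that $a_i+a_l=a_{i+l}-\frac12$. We show by induction that $U_j^\perp\in\cY^{a_j-1/2}$ and $U_j\in\cX^{a_j}$.

First, $U_1^\perp\in\cX^0\subset\cY^{1/2}$. Suppose that $U_j^\perp\in\cY^{a_j-1/2}$ and that $U_i\in\cX^{a_i}$ for $i<j$. By \eqref{macro} and \eqref{rules}, $h_j\in\cY^{a_j-1/2}$. Lemma \ref{disp} gives $V_j\in\cX^{a_j}$, and hence $U_j\in\cX^{a_j}$. Then \eqref{micro}, \eqref{rules} and Lemma \ref{lem:op}(a),(b) give $U_{j+1}^\perp\in\cY^{a_{j+1}-1/2}$.
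\end{proof}

\section{Necessity of a Condition on the Tail}\label{app:tail}

This appendix is not used in the proofs above. It shows that the index $\theta_0-\vartheta$ in \eqref{limit} cannot be replaced by $0$ when $\theta_0=0$.

\begin{proposition}
In Theorem \ref{main}, suppose that $T(0,x_0)>\bar T$ for some $x_0$. Take $f(0)=\e e^{-|x|^2}(p^0)^{-2}$ and $\fb(0)=0$, and let $\fe(0)$ be the gradient field given by Gauss's law. Then $F^\e(0)>0$, and \eqref{data} holds with $\theta_0=0$. However, there is $t_1$ such that $f(t_1)\notin L^2_{x,p}$ for all small $\e$.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Choose a unit vector $\nu$ with $u(0,x_0)=|u(0,x_0)|\nu$, and let $\gamma(t)$ be the value of $(u^0-u\cdot\nu)/T$ at $(t,x_0+t\nu)$. Then $\gamma(0)<1/\bar T=\lim_{t\to\infty}\gamma(t)$. Fix $t_1$ with $\gamma(t_1)>\gamma(0)$, and then fix a small $\e$. Constants below may depend on $\e$ and $t_1$, but not on the parameter $R\ge1$.

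Put $y=R(x-x_0-t\nu)$, $q=p-R\nu$ and $\br y=\sqrt{1+|y|^2}$. Since $|p^0-R|\le1+|q|$, there is a constant $L$ with
\[
|\log\M+R\gamma(t)|\le L(\br y+\br q),\qquad R|\hp-\nu|\le3\br q.
\]
Hence, on $[0,t_1]$, the function $\varphi=\exp\{-L\br y-L(1+3t_1-3t)\br q\}$ satisfies
\[
(\partial_t+\hp\cdot\nabla_x)\varphi\ge0,\qquad|\nabla_p\varphi|\ls\varphi.
\]
For $\varsigma>0$ let $g=(F^\e+\varsigma)^{1/2}$, and test \eqref{FP} with $\varphi/(2g)$. Since $0\le F^\e\le g^2$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\iint g\varphi&\ge\iint\Big\{c\frac{|\nabla_pg|^2}g-C(1+|b|)(|\nabla_pg|+g)\Big\}\varphi\\
&\ge-C\big(1+\nm b_{L^\infty}^2\big)\iint g\varphi.
\end{align*}
Integrate in time and let $\varsigma\to0$. At $t=0$, keep only the region $|y|,|q|\le1$. At $t=t_1$, use $\sqrt{F^\e}\ls\M^{1/4}(1+f^2)$. This gives
\[
R^{-4}e^{-R\gamma(0)/4}\ls\iint\sqrt{F^\e}\varphi\,\Big|_{t=0}\ls\iint\sqrt{F^\e}\varphi\,\Big|_{t=t_1}\ls e^{-R\gamma(t_1)/4}\big(1+\nm{f(t_1)}_{L^2}^2\big).
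\]
Letting $R\to\infty$ shows that $\nm{f(t_1)}_{L^2}=\infty$.
\end{proof}

\end{document}
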